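# A Nakayama lemma for polyhedral semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macpherson classified the finite projective modules over idempotent semirings that are free on a monoid, and over semirings of convex piecewise-affine functions. We give a short, self-contained proof of both classifications. Both kinds of semiring satisfy one Nakayama-type implication, which forces a projector of minimal size to have unit diagonal. The polyhedra and ordered sets in the classifications can then be read off from that matrix.

## 1. Statements and background

Semirings are commutative, with idempotent addition $\oplus$, zero $\mathbf 0$ and unit $\mathbf 1$. In a semiring or module, $x\le y$ means $x\oplus y=y$. A module is *finite* if it is finitely generated. It is *projective* if it is a retract of a free module, or equivalently if every surjection onto it splits.

### The polyhedral theorem

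Let $H\subseteq\mathbb R$ be a subgroup and put $\mathbb T=\mathbb R\cup\{-\infty\}$. Let $\mathrm{Aff}$ be the group of functions $p\mapsto\langle m,p\rangle+h$ on $\mathbb R^d$ with $m\in\mathbb Z^d$ and $h\in H$. Let $\Delta\subseteq\mathbb R^d$ be a nonempty *$H$-rational polyhedron*, that is, a set cut out by finitely many inequalities $\ell\le0$ with $\ell\in\mathrm{Aff}$.

The semiring $\mathrm{CPA}(\Delta)$ consists of the functions $\Delta\to\mathbb T$ that are maxima of finitely many elements of $\mathrm{Aff}$. Its operations are $\max$ and $+$. The empty maximum $-\infty$ is allowed throughout.

A *convex family of $\mathrm{GL}$ weight polyhedra* over $\Delta$, briefly a *family*, is a set $W\subseteq\Delta\times\mathbb R^n$, $n\ge0$, whose fibres $W_p$ are all nonempty and which is cut out by finitely many inequalities
$$y_i\ge \ell(p)+y_j,\qquad \ell\in\mathrm{Aff}.\tag{1}$$
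Macpherson states this definition fibre by fibre. Section 5.1 proves that the two versions agree.

The *extended family* $\overline W$ is the solution set of (1) in $\Delta\times\mathbb T^n$. It is the closure of $W$. Indeed, for $y\in\overline W_p$ and $w\in W_p$, the points $\max(y,w-t)$ lie in $W_p$ and tend to $y$ as the scalar $t$ tends to $\infty$.

Let $\Gamma(W)$ be the $\mathrm{CPA}(\Delta)$-module of functions on $\overline W$ that are finite maxima of functions $\ell(p)+y_i$ with $\ell\in\mathrm{Aff}$. A *morphism* $\overline W\to\overline{W'}$ is a map over $\Delta$ whose fibre coordinates lie in $\Gamma(W)$. In the language of [M], these are the convex piecewise-affine maps whose vertical linear parts are fundamental weights. Pullback makes $\Gamma$ a contravariant functor.

**Theorem A** ([M, Corollaries 5.5 and 5.12]). *The functor $\Gamma$ is an anti-equivalence from extended families over $\Delta$ to finite projective $\mathrm{CPA}(\Delta)$-modules.*

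The case $d=0$ is the classification over the semifield $H\cup\{-\infty\}$.

### The monomial theorem

Let $A$ be a cancellative commutative monoid, written multiplicatively. Let $A^+\subseteq A$ be a submonoid that is *sharp* (its only unit is $1$) and *saturated* (if $g\in A$ and $g^m\in A^+$ for some $m\ge1$, then $g\in A^+$). Every $\mathbb F_1$-domain of [M] gives such a pair on deleting its zero.

The semiring $\mathbb B[A]$ consists of the sets $FA^+$ with $F\subseteq A$ finite, under union and elementwise product. The monoid $A$ acts on its modules through $g\mapsto gA^+$.

An element $x\ne\mathbf 0$ of a module is *primitive* if $x=y\oplus z$ implies $x\in\{y,z\}$. In a quiver with labelled arrows, the *weight* of a path is the product of its labels. Paths of length zero are allowed.

**Theorem B** ([M, Corollary 4.13]). *Let $P$ be a $\mathbb B[A]$-module and $M$ its ordered set of primitives. Then $P$ is finite projective if and only if the following hold.*

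- **(i)** *Each element of $P$ is the sum of a unique finite antichain of $M$.*
- **(ii)** *$M$ is $A$-stable and free as an $A$-set, say $M=\bigsqcup_{i\in I}Ax_i$.*
- **(iii)** *The order is non-degenerate: $gx_i\le fx_i$ if and only if $g\in fA^+$.*
- **(iv)** *There is a finite $A$-labelled quiver with vertex set $I$ such that $gx_j\le fx_i$ if and only if $g\in fwA^+$ for the weight $w$ of some path from $i$ to $j$.*

*Condition (iv) can be replaced by the following two conditions, where $K$ is the group of fractions of $A$.*

- **(iva)** *$M$ is a down-set of $M\otimes_AK$ and carries the induced order.*
- **(ivb)** *$M$ is finitely presented as an ordered $A$-set.*

### Previous work

As far as I know, the only earlier treatment in this generality is Macpherson's [M]. It develops primitive decompositions, splits the primitives into cyclic summands, and uses the equational criterion for flatness to show that these summands are free. For $\mathrm{CPA}(\Delta)$ it repeats this analysis, using a separate theory of normalisation, flatness of normalisation, and uniqueness of generators for integrally closed submodules. Two separation lemmas then give the geometric duality.

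Over $(\mathbb R,\max,+)$, Izhakian, Johnson and Kambites [IJK] had shown that the projective tropical polytopes are, up to isomorphism, the polytropes of Joswig and Kulas [JK]. They use idempotent matrices of minimal size and control the diagonal through extremal points. I take the idea of aiming for a unit diagonal from their work. Projective semilattices were studied by Horn and Kimura [HK].

### What is new

The new contribution is the proof. We show directly that both $\mathrm{CPA}(\Delta)$ and $\mathbb B[A]$ satisfy
$$x=ax\oplus y\quad\Longrightarrow\quad a=\mathbf 1\ \text{ or }\ x=y.\tag{N}$$
We then imitate the classical minimal-generator argument for projective modules over a local ring. No flatness, normalisation or separation lemma is needed, and no result of [M] is used. Theorem A is proved without primitives and independently of Theorem B.

The hypotheses are also slightly weaker than in [M]: $\Delta$ need not have a vertex, and $A$ need not be a localisation of $A^+$. Thus Theorem B also covers formal tropical polynomial semirings.

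Finally, this route avoids a gap. To obtain primitives, [M] uses its Lemma 3.10, which asserts that the existence of primitive decompositions passes to submodules. However, the submodule $\{(s,t)\in\mathbb R^2:|s-t|<1\}\cup\{(-\infty,-\infty)\}$ of $\mathbb T^2$ has no primitives, since $(s,t)=\max((s-\varepsilon,t),(s,t-\varepsilon))$ for small $\varepsilon>0$.

## 2. Two lemmas on matrices

A *star* (or Kleene star) over a semiring $S$ is an $n\times n$ matrix $E=(e_{ij})$ with $E^2=E$ and all $e_{ii}=\mathbf 1$. Its row module $S^nE$ is a retract of $S^n$, so it is finite projective.

**Lemma 1.** *If $S$ satisfies (N), then every finite projective module $P$ is isomorphic to $S^nE$ for a star $E$ in which no row is a linear combination of the others.*

*Proof.* Choose a surjection $S^n\to P$ with $n$ minimal, and split it. This gives an idempotent matrix $E$ with $P\cong S^nE$. By minimality, no row $r_i$ of $E$ is a combination of the others. The equation $E^2=E$ says that
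$$r_i=e_{ii}r_i\oplus\bigoplus_{j\ne i}e_{ij}r_j .$$
If $e_{ii}\ne\mathbf 1$, then (N), applied in each coordinate, deletes the first term on the right. This is a contradiction. ∎

The second lemma is the standard path construction of max-plus algebra; see [B].

**Lemma 2.** *Suppose that every closed path in a finite $S$-labelled quiver has weight at most $\mathbf 1$. Let $e_{ij}$ be the sum of the weights of the finitely many paths from $i$ to $j$ without repeated vertices. Then every path from $i$ to $j$ has weight at most $e_{ij}$, and $E=(e_{ij})$ is a star.*

*Proof.* Deleting a closed subpath does not decrease the weight, which proves the first claim. Clearly $e_{ii}=\mathbf 1$. Concatenating paths gives $e_{ij}e_{jk}\le e_{ik}$, with equality for $j=i$. Hence $E^2=E$. ∎

## 3. Proof of Theorem A

Put $S=\mathrm{CPA}(\Delta)$, so that $\mathbf 1$ is the constant function $0$. All matrix products are max-plus products.

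**Step 1: $S$ satisfies (N).** Suppose $x=\max(a+x,y)$ and $x\ne y$. Then $x$ is real-valued, so $a\le0$. The set $\{x>y\}$ is nonempty and open in $\Delta$, so it contains a relative interior point $q$. At that point $a(q)=0$. A convex function that attains its maximum at a relative interior point is constant. Thus $a=\mathbf 1$.

**Step 2: families are the images of stars.** Given a family $W$, draw an arrow $i\to j$ labelled $\ell$ for each inequality (1). Adding these inequalities around a closed path, at a point of $W_p$, shows that its weight is at most $0$ at each $p\in\Delta$. Lemma 2 therefore gives a star $E$.

Chaining the inequalities along paths shows that (1) is equivalent to $y\ge E(p)y$. The reverse inequality always holds, because $e_{ii}=\mathbf 1$. Hence
$$\overline W_p=\{y\in\mathbb T^n:E(p)y=y\}=E(p)\,\mathbb T^n.\tag{2}$$

Conversely, let $E$ be any star. Writing its entries as maxima of elements of $\mathrm{Aff}$ turns $y\ge E(p)y$ into a system (1). Over each $p$ this has the real solution $E(p)(0,\dots,0)^{\mathsf T}$. So it defines a family satisfying (2).

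**Step 3: $\Gamma(W)\cong S^nE$.** The elements of $\Gamma(W)$ are the functions $(p,y)\mapsto a(p)y$ for rows $a\in S^n$. By (2), two rows $a,b$ give the same function exactly when
$$a(p)E(p)z=b(p)E(p)z\qquad\text{for all }p\in\Delta,\ z\in\mathbb T^n,$$
that is, when $aE=bE$. Thus $\Gamma(W)\cong S^nE$ is finite projective. By Lemma 1 and Steps 1 and 2, every finite projective module arises in this way.

**Step 4: $\Gamma$ is fully faithful.** Let $\varphi:\Gamma(W')\to\Gamma(W)$ be linear, and let $y'_i$ be the fibre coordinates of $W'$. A morphism $\psi$ with $\psi^*=\varphi$ must have fibre coordinates $\varphi(y'_i)$. These functions satisfy the inequalities defining $\overline{W'}$, because $\varphi$ preserves order and scalar multiplication. So they do define a morphism $\psi$. Since the $y'_i$ generate $\Gamma(W')$, we have $\psi^*=\varphi$. ∎

**Remarks.** The argument of Step 4 also identifies $\overline W_p$ with $\mathrm{Hom}_S(\Gamma(W),\mathbb T)$, where $S$ acts on $\mathbb T$ by evaluation at $p$. Moreover, $\Gamma(W)$ is by definition the span under $\max$ of Macpherson's $\mathrm{Aff}^{\mathrm{GL}}(W)$. So the duality is given by the same constructions as in [M].

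For $d=0$, the group $H$ may be any totally ordered abelian group. Replace $\mathbb R$ by a nonzero divisible ordered group containing $H$. Then (N) is immediate, and Steps 2–4 are unchanged.

## 4. Proof of Theorem B

Put $S=\mathbb B[A]$, so that $\mathbf 1=A^+$.

**Step 1: $S$ satisfies (N).** Suppose $x=ax\cup y$ and $x\ne y$. Write $x=\{u_1,\dots,u_r\}A^+$ with $r\ge1$ minimal.

Let $g\in a$. Since $gx\subseteq x$, there is a self-map $\tau$ of $\{1,\dots,r\}$ with $gu_k\in u_{\tau(k)}A^+$ for all $k$. Going round a cycle of $\tau$ gives $g^mu_k\in u_kA^+$ for some $k$ and some $m\ge1$. Cancellation and saturation give $g\in A^+$. Thus $a\subseteq A^+$.

Some $u_k$ is not in $y$, so $u_k=gu_l$ for some $l$ and some $g\in a$. Minimality of $r$ forces $l=k$, whence $g=1$. Therefore $a=A^+$.

**Step 2: row modules are semilattices of down-sets.** For a preordered set $X$, let $D(X)$ be the set of finite unions of principal down-sets. If $X$ is a poset, the primitives of $D(X)$ are the principal down-sets. Also, each member of $D(X)$ is then generated by a unique finite antichain, namely its set of maximal elements. In particular, (i) says exactly that $\sup:D(M)\to P$ is bijective.

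Given a star $E$ over $S$, define a relation on $M_E=A\times\{1,\dots,n\}$ by
$$(g,j)\preceq(f,i)\iff g\in fe_{ij}.$$
It is a preorder, because $e_{ii}=A^+$ and $e_{ij}e_{jk}\subseteq e_{ik}$. Identify $v\in S^n$ with the subset $\bigsqcup_j v_j\times\{j\}$ of $M_E$. The principal down-set of $(f,i)$ is then $fr_i$, where $r_i$ is the $i$th row of $E$. Consequently
$$S^nE=D(M_E).\tag{3}$$

**Step 3: necessity.** Take $P=S^nE$ as in Lemma 1. We check that $\preceq$ is antisymmetric. If $(g,j)\preceq(f,i)\preceq(g,j)$, then $fr_i=gr_j$, and $g=fu$ for some $u\in A$. Cancelling $f$ gives $r_i=ur_j$, so $i=j$. Now $g\in fA^+$ and $f\in gA^+$, so $f=g$ by sharpness.

By (3), the primitives of $P$ form the poset $M_E$, and (i) and (ii) hold. Condition (iii) is the equation $e_{ii}=A^+$. For (iv), choose finitely many generators of each $e_{ij}$ and use them as labels of arrows $i\to j$. This quiver presents $\preceq$, because $E$ is a star and so every path from $i$ to $j$ has weight in $e_{ij}$.

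**Step 4: sufficiency.** Assume (i)–(iv), with $I=\{1,\dots,n\}$. A closed path at $i$ of weight $w$ gives $wx_i\le x_i$, so $w\in A^+$ by (iii). Lemma 2 gives a star $E$, and (iv) identifies $M$ with $M_E$.

The linear map $S^n\to P$ given by $v\mapsto\bigoplus_i v_ix_i$ sends the subset $v$ of $M$ to its supremum. By (i) and (3), its restriction to $S^nE$ is bijective. So $P\cong S^nE$ is finite projective.

**Step 5: the alternative to (iv).** Assume (ii). In $M\otimes_AK=\bigsqcup_iKx_i$, the relation $z\le y$ means that $fz\le fy$ in $M$ for some $f\in A$. Since multiplication by $f$ is injective, (iva) is equivalent to
$$y,z\in M,\ f\in A,\ z\le fy\quad\Longrightarrow\quad z=fz'\ \text{ for some } z'\le y\text{ in }M.\tag{L}$$

Condition (ivb) means that $I$ is finite and that finitely many inequalities $gx_j\le fx_i$ generate the order. Here we generate among $A$-invariant preorders in which $hx\le x$ for all $h\in A^+$. Condition (iv) says precisely that, in addition, these inequalities can be chosen with $f=1$.

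Thus (iv) implies (ivb), and its path formula gives (L). Conversely, given (ivb) and (L), divide each generating inequality by its $f$ to obtain (iv). ∎

## 5. Complements

### 5.1. The fibrewise definition of a family

In coordinates, [M, Definition 5.6] asks for an $H$-rational polyhedron $W\subseteq\Delta\times\mathbb R^n$ with the following property.

> **(F)** For every totally ordered abelian group $H'\supseteq H$ and every $p\in\Delta(H')$, the fibre $W_p$ is nonempty and is cut out by finitely many inequalities $y_i-y_j\ge c$ with $c\in H'$.

The requirement $c\in H'$ is that of [M, Definitions 5.1]. Fibres are taken in a nonzero divisible ordered group containing $H'$.

**Proposition 3.** *Such a polyhedron $W$ satisfies (F) if and only if it is a family in the sense of (1).*

*Proof.* Fourier–Motzkin elimination is the same computation over every nonzero divisible ordered group containing $H$. So projections of $H$-rational polyhedra, and inclusions between them, can be computed over $\mathbb R$. In particular, the fibres of a family stay nonempty over every extension, and (F) holds.

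Conversely, assume (F). After a change of coordinates in $\mathrm{GL}_d(\mathbb Z)$, the affine span of $\Delta$ is given by fixing some coordinates at values in $\mathbb QH$. Every $H'$ with $\Delta(H')\ne\emptyset$ contains those values. Adjoining them to $H$ and dropping those coordinates, we may assume that $\Delta$ has interior points.

By elimination, $e_{ij}(p)=\inf_{y\in W_p}(y_i-y_j)$ is an irredundant finite maximum of functions $\ell=\langle m,\cdot\rangle+h$ with $m\in\mathbb Q^d$ and $h\in\mathbb QH$. The same formula holds over every extension. By (F) at real points, $W$ is cut out by the inequalities $y_i\ge e_{ij}(p)+y_j$. It remains to show that each $\ell$ lies in $\mathrm{Aff}$.

First, $e_{ij}(p)\in H'\cup\{-\infty\}$ for $p\in\Delta(H')$. Indeed, Step 2 of Section 3 describes this single fibre as $y\ge Cy$ for a star $C$ over $H'\cup\{-\infty\}$. The $j$th column $z$ of $C$ is a solution with $z_j=0$ and $z_i=c_{ij}$. The points $\max(z,w-t)$, for $w\in W_p$ and $t\to\infty$, show that $e_{ij}(p)=c_{ij}$.

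Now choose an interior point $q\in\Delta$ at which a given $\ell$ strictly exceeds the other terms of $e_{ij}$. Embed $H$ in the first factor of the lexicographically ordered group $\mathbb R\times\mathbb R^d$. Put $p_k=(q_k,\varepsilon_k)$, where $\varepsilon_k$ is the $k$th standard basis vector, and let
$$H'=H+\mathbb Zp_1+\dots+\mathbb Zp_d .$$
Strict inequalities at $q$ persist at $p$. Hence $p\in\Delta(H')$ and $e_{ij}(p)=\ell(p)=(\ell(q),m)$. Since this lies in $H'$, we get $m\in\mathbb Z^d$ and then $h\in H$. ∎

### 5.2. Modules that are not finitely generated

This subsection is not needed for Theorems A and B. It shows that the method also handles arbitrary projectives, which appear in intermediate results of [M].

**Proposition 4.** *If $S$ satisfies (N), then every projective module $P$ is isomorphic to the row module of a possibly infinite, row-finite star in which no row is a scalar multiple of another.*

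*Proof.* Writing $P$ as a retract of a free module gives elements $x_i$ and linear forms $f_i$ such that $x=\bigoplus_i f_i(x)x_i$ for all $x$. For each $x$, only finitely many $f_i(x)$ are nonzero. So the sets of indices that suffice for this identity are closed under intersections of chains. By Zorn's lemma, we may assume that no index can be dropped.

Then $x_i\ne\bigoplus_{j\ne i}f_j(x_i)x_j$ for every $i$. Otherwise, since $f_i(x)x_i\le x$, we would have
$$f_i(x)x_i=\bigoplus_{j\ne i}f_j\big(f_i(x)x_i\big)x_j\le\bigoplus_{j\ne i}f_j(x)x_j$$
for all $x$, and $i$ could be dropped. As in Lemma 1, (N) now gives $f_i(x_i)=\mathbf 1$. A relation $x_i=ux_j$ with $j\ne i$ would give $f_j(x_i)=u$, and hence the excluded equality. So $E=(f_j(x_i))$ is the required star. ∎

Steps 2–4 of Section 4 now show that an arbitrary $\mathbb B[A]$-module is projective exactly when it satisfies (i)–(iii) and (L), and each principal down-set of $M$ is finitely generated over $A^+$. For sufficiency, take $e_{ij}=\{g:gx_j\le x_i\}$ in place of the path construction.

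For $A=\{1\}$ this recovers [M, Theorem 3.9]: the projective Boolean modules are the $D(M)$ for posets $M$ whose principal down-sets are finite.
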